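\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Drc}{\mathbf{D}_{\mathrm{rc}}}
\newcommand{\Rwf}{\mathbf{R}_{\mathrm{wf}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Price of metric universality in vector quantization is exactly $0.1083\ldots$ bit, and is attained in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weight-only quantization, a vector $W\in\R^n$ is stored in a fixed format, while its error is measured in a Hilbert norm known only to the encoder. Harbuzova, Ordentlich and Polyanskiy proved that for Gaussian $W$ a random codebook comes within $0.11$ bit per coordinate of the norm-adapted (waterfilling) optimum, for all norms at once. Their argument gives neither a lower bound nor an algorithm. We supply both.

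For every spectrum, their rate--distortion curve is the fundamental limit, up to $O(\log n)$ bits in total. The worst-case price of universality is therefore exactly $0.1083\ldots$ bit. The same curve is attained, with a polynomially small rate gap, by an explicit format with a deterministic polynomial-time encoder and an $O(n^{1.03})$-time decoder. If every point of the sphere has to be covered, the price at rate $R$ is instead exactly $\min\{R,1/2\}$ bit.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear unit of a neural network computes $W^\top X$ from a stored weight $W\in\R^n$ and a random activation $X$. Replacing $W$ by a low-precision vector $c$ causes the mean squared error
\[
d_\Sigma(W,c)=(W-c)^\top\Sigma(W-c),\qquad \Sigma=\E[XX^\top].
\]
A storage format of rate $R$ is a codebook $\CC\subset\R^n$ with at most $2^{nR}$ points. Write $d_\Sigma(w,\CC)=\min_{c\in\CC}d_\Sigma(w,c)$. For $W\sim\N(0,I_n)$ the distortion of the format is
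\[
D(\CC,\Sigma)=\tfrac1n\,\E\, d_\Sigma(W,\CC).
\]
A codebook designed for one $\Sigma$ needs the waterfilling rate $\Rwf(\Sigma,D)$ to reach distortion $D$. A format built into hardware has to serve every $\Sigma$, and the extra rate it needs is the \emph{price of universality}.

Harbuzova, Ordentlich and Polyanskiy \cite{HOP} bounded this price by $0.11$ bit, using an isotropic random codebook that is searched exhaustively. Two questions remain. \emph{Could a better codebook lower the price, perhaps to zero? Can the optimum be reached by an explicit and efficient scheme?} The second is the main open direction named in \cite{HOP}. This paper answers both.

\begin{theorem}[Informal: Universality Costs Exactly $0.1083\ldots$ Bit]
No codebook improves on the rate--distortion curve of \cite{HOP}, even if it is designed for the eigenvalues of $\Sigma$ and lacks only the eigenvectors. One explicit polynomial-time scheme attains that curve for all $\Sigma$. In particular,
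\[
\sup_{R>0}\ \lim_{n\to\infty}\ \inf_{|\CC|\le2^{nR}}\ \sup_{\Sigma}\ \big\{R-\Rwf(\Sigma,D(\CC,\Sigma))\big\}=0.1083\ldots
\]
\end{theorem}

So there is a real information-theoretic obstacle to a universal format, and asymptotically there is no further computational one. Our scheme has a guarantee for each individual weight vector, so it does not rely on $W$ being Gaussian.

\paragraph{Paper organization.}
Section~\ref{sec:main} states the results and Section~\ref{sec:overview} explains the ideas. The proofs are in the appendices. After the preliminaries in Appendix~\ref{app:prelim}, Appendices~\ref{app:conv} and~\ref{app:exist} determine the fundamental limit. Appendices~\ref{app:sign} and~\ref{app:explicit} construct the explicit scheme, and Appendix~\ref{app:price} evaluates the price.

\section{Main results and discussion}\label{sec:main}

Throughout, $\Sigma\succeq0$ is nonzero with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and $\log=\log_2$. The rate $R>0$ is fixed and $n\ge n_0(R)$. Implied constants depend on $R$ only, never on $\Sigma$.

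The waterfilling function $\Rwf(\Sigma,D)$ is given in terms of a water level $t>0$ by
\[
D=\frac1n\sum_i\min\{\lambda_i,t\},\qquad \Rwf=\frac1{2n}\sum_i\log\max\{1,\lambda_i/t\},
\]
and is zero for $D\ge\frac1n\tr\Sigma$. To write the random-coding curve of \cite{HOP}, put
\[
A_T=\Sigma(I+T\Sigma)^{-1},\qquad K(T)=\tfrac12\ln\det(I+T\Sigma).
\]
Let $T(R)$ solve $K(T)=nR\ln2$, and set
\[
\Drc(\Sigma,R)=\tfrac1n\tr A_{T(R)}.
\]
For fixed $\eps,\eta>0$ and large $n$, \cite{HOP} gives a codebook of rate $R+\eps$ with $D(\CC,\Sigma)\le\Drc(\Sigma,R)+\eta\tr\Sigma/n$ for all $\Sigma$. Our first result is the matching converse.

\begin{theorem}[Main Result I: Converse for Every Spectrum]\label{thm:conv}
There is a constant $c=c(R)$ such that the following holds. Let $|\CC|\le2^{nR}$, let $\Lambda\succeq0$ be a nonzero diagonal matrix, and let $U$ be a Haar orthogonal matrix. For every $s\ge0$, with probability at least $1-2^{-s}$,
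\[
D(\CC,U\Lambda U^\top)\ \ge\ \Drc\Big(\Lambda,\ R+c\,\frac{\log n+s}{n}\Big).
\]
\end{theorem}

For achievability we prove a guarantee for individual vectors. Given $R'\in[R/2,R]$, call $\CC$ \emph{$R'$-universal} if $0\in\CC$ and, for every $\Sigma$ and every $w$ of Euclidean norm $|w|\le2^n$, some $\hat w\in\CC$ satisfies
\begin{equation}\label{eq:univ}
d_\Sigma(w,\hat w)\le w^\top A_Tw+2^{-n}\tr A_T,\qquad T=T(R').
\end{equation}
By Lemma~\ref{lem:gauss}, such a codebook has
\begin{equation}\label{eq:avg}
D(\CC,\Sigma)\le\Drc(\Sigma,R'-1/n)\qquad\text{for all }\Sigma.
\end{equation}
The same bound holds for any source with $|W|\le2^n$ and $\E[WW^\top]\preceq I$. There is no additive term $\eta\tr\Sigma/n$ in \eqref{eq:avg}. This matters for nearly low-rank $\Sigma$, where $\Drc$ can be exponentially smaller than $\tr\Sigma$.

\begin{theorem}[Main Result II: Logarithmic Redundancy]\label{thm:exist}
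There is an $(R-6\frac{\log n}{n})$-universal codebook with at most $2^{nR}$ points.
\end{theorem}

\begin{theorem}[Main Result III: Explicit Polynomial-Time Scheme]\label{thm:explicit}
The explicit decoder of Appendix~\ref{app:explicit}, restricted to descriptions of at most $nR$ bits, defines an $(R-n^{-1/71})$-universal codebook with at most $2^{nR}$ points. Given $(w,\Sigma)$ with $|w|\le2^n$, a deterministic encoder finds a description of a point $\hat w$ satisfying \eqref{eq:univ} in $O(n^4)$ operations. The decoder computes $\hat w$ from it in $O(n^{1.03})$ operations.
\end{theorem}

An operation is an arithmetic operation, a comparison, or an evaluation of $\exp$ or $\ln$ on real numbers. The decoder needs only dyadic rationals. Neither side uses randomness or a stored table.

To state the price, define
\[
P_n(R)=\inf_{|\CC|\le2^{nR}}\sup_\Sigma\big\{R-\Rwf(\Sigma,D(\CC,\Sigma))\big\},\qquad
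\Delta(R)=\sup_{n,\,\Sigma}\big\{R-\Rwf(\Sigma,\Drc(\Sigma,R))\big\}.
\]

\begin{theorem}[Main Result IV: Exact Price]\label{thm:price}
For every $R>0$ we have $\lim_nP_n(R)=\Delta(R)$, and the scheme of Theorem~\ref{thm:explicit} attains this limit. The function $\Delta$ is nondecreasing, and
\[
\sup_R\Delta(R)=\Delta^\star:=\frac1{2\ln2}\Big(\ln(1+\alpha)-\frac{\alpha}{2+\alpha}\Big)=0.1083\ldots,
\]
where $\alpha=0.3473\ldots$ is the unique root in $(0,1)$ of
\begin{equation}\label{eq:alpha}
\alpha(2+\alpha)\ln\Big(1+\frac1{\alpha(2+\alpha)}\Big)=1-\alpha .
\end{equation}
\end{theorem}

That the two \emph{curves} are at most about $0.108$ bit apart, with two-level spectra as the extreme case, was shown in \cite{HOP}. We include a short proof by duality. The new content of Theorem~\ref{thm:price} is that every codebook pays this amount and an explicit one pays no more.

The bound of \cite{HOP} is also interpreted there in terms of nets of the sphere. That interpretation concerns typical points, and the answer changes when all points must be covered. Let $r(\CC,\Sigma)=\max_{|w|=1}d_\Sigma(w,\CC)$, and let $M(\Sigma,r)$ be the least size of a set $\CC'$ with $r(\CC',\Sigma)\le r$.

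\begin{corollary}[Price of a Universal Covering]\label{cor:cover}
For every $R>0$,
\[
\lim_{n\to\infty}\ \inf_{|\CC|\le2^{nR}}\ \sup_\Sigma\Big\{R-\frac1n\log M\big(\Sigma,r(\CC,\Sigma)\big)\Big\}=\min\{R,\tfrac12\}.
\]
\end{corollary}

\paragraph{Discussion and Open Questions.}
Theorem~\ref{thm:explicit} reaches a rate gap $\delta$ with dimension and running time polynomial in $1/\delta$. It is an asymptotic result. We have not optimized the exponent $1/71$, our $n_0$ is far beyond practical dimensions, and we do not analyze finite-precision arithmetic in the encoder. A practical version would be of great interest.

The converse concerns a single weight vector, as in \cite{HOP}. If $a$ vectors share one $\Sigma$, our schemes apply to each of them, but for $a\asymp n$ part of the eigenbasis can be described at a bounded cost per entry. We do not know the price as a function of $a/n$.

\paragraph{Related literature.}
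The closest work is \cite{HOP}. The curve $\Drc$, the distortion $w^\top A_Tw$ for a fixed vector, and the Gaussian tilt used in Appendices~\ref{app:conv} and~\ref{app:exist} all come from there. Distortion measures known only to the encoder were studied in \cite{MWZ}. The survey of the problem in \cite{OP} argues informally that an oblivious codebook has to be isotropic, and identifies rounding to it as the algorithmic difficulty. Among efficient methods, GPTQ \cite{GPTQ} can be arbitrarily far from waterfilling. WaterSIC \cite{WaterSIC,OP} is within $0.255$ bit at high rate, with side information amortized over many vectors.

Our construction borrows several tools. Encoding in many low-rate stages is how sparse regression codes reach the Euclidean limit with Gaussian dictionaries \cite{VST,RV}. Our rule for steering the stages is a discrete form of the F\"ollmer drift; see \cite{Lehec}. The stage code uses Ar{\i}kan's transform \cite{Arikan}, which was applied to lossy compression in \cite{KU}, and the potential-function analysis of \cite{HAU,GX}. Describing a sample by its differences from random bits after polarization is the idea of \cite{SBPW}. Our version is deterministic and handles arbitrary biases and quadratic objectives. The last stage is a thresholded form of Babai's algorithm \cite{Babai}, ordered by greedy deletion in the spirit of \cite{dHM}.

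\section{Technical Overview}\label{sec:overview}

\subsection{Geometric Intuition for the Converse}
Seen from a random eigenbasis, each codeword is uniform on a sphere. A union bound ignores the dependence between codewords, so only their radii matter. Deleting two coordinates turns a uniform point of a sphere into a uniform point of a ball, whose density is at most $3\sqrt n$ times that of some $\N(0,\tau^2I)$. The Chernoff bound for reaching distortion $w^\top A_Tw$ with such a Gaussian codeword equals $e^{-K(T)}$ \emph{for every $\tau$}. Hence no choice of radii helps, and about $e^{K(T)}$ codewords are needed.

\subsection{Sketch of the Explicit Scheme}
The encoder keeps a residual $e$, initially $w$, and a parameter $T$. We regard $K(T)$ as the remaining budget and $e^\top A_Te$ as the distortion that this budget can buy. A stage subtracts a vector from $e$ and lowers $T$ by some $\delta$, without increasing $e^\top A_Te$. At $T=0$ this quantity is the true distortion.

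Let $u$ be the unit vector along $A_Te$, and let $x=\beta u+x_\perp$ with $x_\perp\perp u$. An exact identity (Lemma~\ref{lem:refine}) shows that a multiple of $x$ is a valid step when
\[
\delta\;x_\perp^\top A_{T-\delta}\,x_\perp\le\beta^2 .
\]
The best of $e^p$ Gaussian vectors would have $\beta^2\approx2p$ and $x_\perp^\top A_Tx_\perp\approx\tr A_T$. It would allow $\delta\approx2p/\tr A_T$. Since $K'(T)=\frac12\tr A_T$, the budget would drop by $p$, which is just the number of nats spent.

We replace the Gaussian vectors by rotated sign vectors. Independent signs with a slight bias along $u$ have the right moments, and both requirements on $x$ can be expressed by a quadratic objective. A polar-type recursion finds a sign vector that does as well as the biased random one on any such objective, at a description cost close to the relative entropy of the bias (Lemma~\ref{lem:sign}).

These stages are efficient while the effective dimension $T\tr A_T$ is large. Once it is small, one sparse correction spends the rest of the budget (Lemma~\ref{lem:sparse}).

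\appendix

\section{Preliminaries and Notation}\label{app:prelim}

We write $\|\cdot\|$ for the operator norm. Diagonalizing $\Sigma$ gives, for $0<\delta\le T$,
\begin{equation}\label{eq:basic}
K'(T)=\tfrac12\tr A_T,\qquad \tfrac{d}{dT}A_T=-A_T^2,\qquad \|A_T\|<1/T,\qquad A_{T-\delta}=A_T(I-\delta A_T)^{-1}.
\end{equation}
In particular $K$ is concave. By Cauchy--Schwarz, $\frac{d}{dK}\ln\tr A_T=-2\tr A_T^2/(\tr A_T)^2\le-2/n$. Hence
\begin{equation}\label{eq:decay}
\Drc(\Sigma,R+\delta)\le4^{-\delta}\,\Drc(\Sigma,R)\qquad\text{for all }R,\delta>0.
\end{equation}

\begin{lemma}\label{lem:gauss}
Every $R'$-universal codebook satisfies \eqref{eq:avg}.
\end{lemma}
\begin{proof}
For $T=T(R')$ we have $\|\Sigma\|=(1+T\|\Sigma\|)\|A_T\|\le4^{nR}\tr A_T$. Use the codeword $0$ when $|W|>2^n$. By the Gaussian tail bound, this event contributes at most $\|\Sigma\|\,\E[|W|^2;|W|>2^n]\le2^{-n}\tr A_T$ to $nD(\CC,\Sigma)$. Thus $D(\CC,\Sigma)\le(1+2^{1-n})\Drc(\Sigma,R')$, and \eqref{eq:decay} finishes the proof.
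\end{proof}

\begin{lemma}[Refinement Identity]\label{lem:refine}
Let $0<\delta\le T$, $g=A_Te$ and $y=\delta g+z$. Then
\[
(e-y)^\top A_{T-\delta}(e-y)=e^\top A_Te+z^\top A_{T-\delta}z-2\langle g,z\rangle-\delta|g|^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:basic}, $A_{T-\delta}(e-\delta g)=g$. Now expand the left side around $e-\delta g$.
\end{proof}

\paragraph{Normalization.}
Both sides of \eqref{eq:univ} scale linearly with $\Sigma$. When proving it we therefore assume $T(R')=1$. Then
\[
\|I+\Sigma\|\le4^{nR},\qquad \tr A_1\ge1-\det(I-A_1)=1-4^{-nR'}\ge\tfrac12 .
\]
Put $\gamma=2^{-n(R+1)}$. Since $\Sigma-A_T=TA_T(I+T\Sigma)A_T$, for $T\le1$ we get
\begin{equation}\label{eq:stop}
|A_Te|\le\gamma\quad\Longrightarrow\quad e^\top\Sigma e\le e^\top A_Te+4^{-n}\le e^\top A_Te+2^{-n}\tr A_1 .
\end{equation}

\section{Converse: Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\begin{lemma}[Converse for a Fixed Vector]\label{lem:conv}
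Let $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, $m=n-2$, $T>0$ and $v\in\R^n$. Put $\theta(v)=\sum_{i\le m}\lambda_iv_i^2/(1+T\lambda_i)$. Every finite $\CC$ satisfies
\[
\Pr_U\big[d_{U\Lambda U^\top}(Uv,\CC)<\theta(v)\big]\le3\sqrt n\,|\CC|\prod_{i\le m}(1+T\lambda_i)^{-1/2}.
\]
\end{lemma}
\begin{proof}
By a union bound it suffices to treat one codeword $c$. The event is empty if $c=0$. Otherwise $Y=U^\top c$ is uniform on the sphere of radius $|c|$, and
\[
d_{U\Lambda U^\top}(Uv,c)\ge f(Y):=\sum_{i\le m}\lambda_i(v_i-Y_i)^2 .
\]
The vector $(Y_1,\dots,Y_m)$ is rotation invariant, and its squared norm divided by $|c|^2$ has law $\mathrm{Beta}(m/2,1)$. So it is uniform on the ball of radius $|c|$ in $\R^m$. Let $G\sim\N(0,\tau^2I_m)$ with $\tau^2=|c|^2/m$. By Stirling's bound, the ratio of the uniform density to the density of $G$ is at most
\[
\Gamma(m/2+1)(2e/m)^{m/2}\le e^{1/6}\sqrt{\pi m}\le3\sqrt n .
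\]
For $\kappa=T/(2\tau^2)$, a Gaussian integral gives
\[
\E e^{-\kappa f(G)}=e^{-\kappa\theta(v)}\prod_{i\le m}(1+T\lambda_i)^{-1/2}.
\]
By Markov's inequality, $\Pr[f(G)<\theta(v)]\le\prod_{i\le m}(1+T\lambda_i)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We may order the entries of $\Lambda$ decreasingly. Choose $T$ so that
\[
(1-2/n)K(T)=\ln(3n^{3/2}2^{nR+s}).
\]
Then $T=T(R_1)$ with $R_1=R+O((\log n+s)/n)$. The two omitted eigenvalues are the smallest, so the probability in Lemma~\ref{lem:conv} is at most $2^{-s}/n$ for every $v$. For the same reason, $V\sim\N(0,I_n)$ has $\bar\theta:=\E\,\theta(V)\ge(1-2/n)\tr A_T$. Define
\[
B(U)=\E_V\big[\theta(V);\ d_{U\Lambda U^\top}(UV,\CC)<\theta(V)\big].
\]
By Fubini, $\E B(U)\le2^{-s}\bar\theta/n$. Hence $B(U)\le\bar\theta/n$ with probability at least $1-2^{-s}$. For such $U$, since $UV\sim\N(0,I_n)$,
\[
D(\CC,U\Lambda U^\top)\ge\frac{\bar\theta-B(U)}n\ge(1-3/n)\,\Drc(\Lambda,R_1).
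\]
By \eqref{eq:decay}, the factor $1-3/n$ is absorbed by adding $O(1/n)$ to $R_1$.
\end{proof}

\section{Logarithmic Redundancy: Proof of Theorem~\ref{thm:exist}}\label{app:exist}

Sublevel sets of quadratic polynomials on $\R^n$ have VC dimension $O(n^2)$. The $\eps$-net theorem therefore takes the following form.

\begin{fact}[\cite{HW}]\label{fact:net}
For every Borel probability measure $\nu$ on $\R^n$ and every $p\in(0,1/2)$, there is a set of $O(n^2p^{-1}\log(n/p))$ points that meets every such sublevel set of $\nu$-measure at least $p$.
\end{fact}

Let $R'=R-6(\log n)/n$. Write $\phi_\tau=\N(0,\tau^2I_n)$, and let $\nu$ be the mixture of the $\phi_\tau$ with $\ln\tau$ uniform on $[\ln(\gamma/(4\sqrt n)),\,n\ln2]$. This interval has length $O(n)$.

Fix a normalized $\Sigma$ and $|w|\le2^n$, and put $g=A_1w$. If $|g|\le\gamma$, the codeword $0$ satisfies \eqref{eq:univ} by \eqref{eq:stop}. Otherwise $\gamma<|g|\le2^n$, and we claim that
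\begin{equation}\label{eq:mass}
\nu(\mathcal E)=\Omega(n^{-2}2^{-nR'}),\qquad \mathcal E=\{y:\ d_\Sigma(w,y)\le w^\top A_1w\}.
\end{equation}

Let $Z\sim\N(0,(I+\Sigma)^{-1})$, $\zeta=\langle Z,g\rangle/|g|$ and $F(s)=s^2+2s\zeta-Z^\top\Sigma Z$. Take $\tau=|g|/s$ and $y=g+\tau Z$. Lemma~\ref{lem:refine} with $\delta=T=1$ shows that $y\in\mathcal E$ exactly when $F(s)\ge0$. The density of $\phi_\tau$ with respect to the law of $y$, evaluated at $y$, is $e^{-K(1)-F(s)/2}$. Therefore
\[
\phi_{|g|/s}(\mathcal E)=2^{-nR'}\,\E\big[e^{-F(s)/2};\ F(s)\ge0\big].
\]
We have $\E\zeta^2\le1$ and $\E Z^\top\Sigma Z\le n$. By symmetry and Markov's inequality, the event $\{0\le\zeta\le3,\ Z^\top\Sigma Z\le4n\}$ has probability at least $1/4$. On this event $F(1)\le7$, $F(4\sqrt n)\ge8$, and $0<F'\le14\sqrt n$ on $[1,4\sqrt n]$. So $F\in[7,8]$ on a subinterval of length at least $1/(14\sqrt n)$, and
\[
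\int_1^{4\sqrt n}\phi_{|g|/s}(\mathcal E)\,\frac{ds}s\ \ge\ 2^{-nR'}\,\frac{e^{-4}}{224\,n}.
\]
All the scales $|g|/s$ in this integral occur in the mixture $\nu$, which proves \eqref{eq:mass}.

Fact~\ref{fact:net} now gives $O(n^52^{nR'})=O(2^{nR}/n)$ points that meet all the sets $\mathcal E$. Adding the origin completes the codebook. \qed

\section{An Explicit Code for Biased Signs}\label{app:sign}

For $t\in(-1,1)^N$, let $\E_t$ denote expectation over independent signs with means $t_i$. With $h_2$ the binary entropy in bits, put
\[
J(t)=\sum_i\Big(1-h_2\big(\tfrac{1+t_i}2\big)\Big).
\]
A function on $\{\pm1\}^N$ is \emph{quadratic} if it is a polynomial of degree at most two. It is given to an algorithm by its coefficients.

\begin{lemma}[Sign Code]\label{lem:sign}
For $N=2^k$ there is an explicit prefix-free decoder with values in $\{\pm1\}^N$, running in $O(N\log N)$ operations, with the following property. Given $t\in(-1,1)^N$ and a quadratic $q$, a deterministic algorithm finds in $O(N^3)$ operations an $\ell$-bit description of a vector $x$ such that
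\[
q(x)+\ell\le\E_tq+J(t)+O(N^{22/23}\log N).
\]
\end{lemma}

\subsection{One Step of Polarization}
Put $z(t)=\sqrt{1-t^2}$, $\psi(Z)=\sqrt{Z(1-Z)}$ and $\omega=\sqrt{15/16}$. Estimates of the following kind are standard \cite{HAU,GX}. We give a version that can be checked by hand.

\begin{lemma}\label{lem:polar}
Let $t,t'\in(-1,1)$ be i.i.d., $Z=\E z(t)$ and $Z^-=\E z(tt')$. Then $\psi(Z^2)+\psi(Z^-)\le2\omega\psi(Z)$.
\end{lemma}
\begin{proof}
The case $Z=1$ is trivial, so let $Z<1$. With $z=z(t)$ and $z'=z(t')$ we have $z(tt')=(z^2+z'^2-z^2z'^2)^{1/2}$, which is convex in each of $z,z'\in[0,1]$. Jensen's inequality and the chord bound give $Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2$. In particular,
\[
1-Z^-\le\frac{(1-Z^2)^2}{1+Z\sqrt{2-Z^2}}\le\frac{(1-Z^2)^2}{1+Z}.
\]
Thus $\psi(Z^2)+\psi(Z^-)\le(\sqrt a+\sqrt b)\psi(Z)$ with $a=Z(1+Z)$ and $b=(2-Z)(1-Z^2)$. By Cauchy--Schwarz, $(\sqrt a+\sqrt b)^2$ is at most each of
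\[
(1+Z)(3-Z),\qquad 2a+2b=4-2Z^2(1-Z),\qquad \tfrac32a+3b=\tfrac32(4-Z-3Z^2+2Z^3).
\]
These are at most $15/4$ on $[0,\frac12]$, $[\frac12,\frac34]$ and $[\frac34,1]$, respectively.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sign}}

\paragraph{Decoder.}
Index the coordinates by $\F_2^k$. We define descriptions of depth $m\le k$ recursively. At depth $0$, the first bit selects one of two modes.
\begin{itemize}
\item \emph{Raw mode} lists all $N$ signs.
\item \emph{Sparse mode} specifies a vector $\xi_i=(-1)^{\langle a,i\rangle+b}$ with $k+1$ bits. It then lists the set $F=\{i:x_i\ne\xi_i\}$, using a continuation bit and $k$ index bits per element, and one final stop bit. The total length is $(k+1)|F|+k+3$.
\end{itemize}
A description of depth $m\ge1$ consists of a nonzero shift $s\in\F_2^k$, followed by descriptions of depth $m-1$ of two vectors $u,v\in\{\pm1\}^{N/2}$. List the pairs $\{i,i+s\}$ lexicographically as $(i_j,i_j')$, and output $x_{i_j}=u_jv_j$ and $x_{i_j'}=v_j$.

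\paragraph{Inductive claim.}
Let $Z(t)=\frac1N\sum_iz(t_i)$. We show that for every $\kappa\ge k+3$ the encoder can achieve
\begin{equation}\label{eq:induct}
q(x)+\ell\le\E_tq+J(t)+\kappa\,\omega^mN\psi(Z(t))+\kappa(3\cdot2^m-2).
\end{equation}
We use the method of conditional expectations. Under any product law, fixing the coordinates one at a time finds in $O(N^2)$ operations a point where a quadratic is at most its mean.

\paragraph{Step 1: Depth $0$.}
Write $Z=Z(t)$. If $Z\le1/2$, find $x$ with $q(x)\le\E_tq$ and use raw mode. The standard bound $h_2(p)\le2\sqrt{p(1-p)}$ gives $N\le J(t)+NZ\le J(t)+N\psi(Z)$, so \eqref{eq:induct} holds.

If $Z>1/2$, draw $(a,b)$ uniformly, so that the $\xi_i$ are pairwise independent fair signs. Given $\xi$, form $x$ by flipping each $\xi_i$ independently with probability $\max\{0,-\xi_it_i\}$. The $x_i$ are pairwise independent with means $t_i$, so $\E q(x)=\E_tq$. Since $t_i^2\le2(1-z(t_i))$,
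\[
\E|F|=\tfrac12\sum_i|t_i|\le N\sqrt{(1-Z)/2}\le N\psi(Z).
\]
So sparse mode satisfies \eqref{eq:induct} in expectation. For fixed $\xi$, the function $q+\ell$ is quadratic in $x$, and $x$ has a product law. Choose the best of the $2N$ vectors $\xi$ and apply conditional expectations.

\paragraph{Step 2: Choice of the shift.}
Let $m\ge1$, and define
\[
Z_s^-=\frac1N\sum_iz(t_it_{i+s}),\qquad Z_s^+=\frac1N\sum_iz(t_i)z(t_{i+s}).
\]
If $i$ and $s$ are uniform on $\F_2^k$, then $i$ and $i+s$ are independent. By Lemma~\ref{lem:polar} and the concavity of $\psi$, the average of $\psi(Z_s^-)+\psi(Z_s^+)$ over all $s$ is at most $2\omega\psi(Z(t))\le1$. Excluding $s=0$ costs at most a factor $N/(N-1)$. So we can choose $s\ne0$ with
\begin{equation}\label{eq:shift}
\psi(Z_s^-)+\psi(Z_s^+)\le2\omega\psi(Z(t))+2/N .
\end{equation}

\paragraph{Step 3: Recursion.}
Under $\E_t$ the $u_j$ are independent, and given $u$ the $v_j$ are independent. Their means are, respectively,
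\[
t_j^-=t_{i_j}t_{i_j'},\qquad t_j^+(u)=\frac{t_{i_j'}+u_jt_{i_j}}{1+u_jt_j^-}\in(-1,1).
\]
Here $z(t_j^+(u))=z(t_{i_j})z(t_{i'_j})/(1+u_jt_j^-)$. Together with the chain rule for entropy, this gives
\begin{equation}\label{eq:chain}
Z(t^-)=Z_s^-,\qquad \E_{t^-}Z(t^+(u))=Z_s^+,\qquad J(t^-)+\E_{t^-}J(t^+(u))=J(t).
\end{equation}
Let $L\ge\psi$ be the tangent line of $\psi$ at $Z_s^+$. (If $Z_s^+=1$, then $Z(t^+(u))=1$ for all $u$, and we take $L=0$.) Put $\kappa'=\kappa\omega^{m-1}N/2$ and
\[
\Phi(u)=\E_t[q\mid u]+J(t^+(u))+\kappa'L\big(Z(t^+(u))\big).
\]
This is a sum of terms that each depend on at most two of the $u_j$. So $\Phi$ is quadratic, and its coefficients take $O(N^2)$ operations to compute.

First encode $u$ with input $(t^-,\Phi)$. Then encode $v$ with input $t^+(u)$ and the quadratic $v\mapsto q(x(u,v))$. With $E=\kappa(3\cdot2^{m-1}-2)$, the induction hypothesis gives
\begin{align*}
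\Phi(u)+\ell_u&\le\E_{t^-}\Phi+J(t^-)+\kappa'\psi(Z_s^-)+E,\\
q(x)+\ell_v&\le\Phi(u)+E .
\end{align*}
Add these, include the $k$ bits of $s$, and use \eqref{eq:shift} and \eqref{eq:chain}. The result is
\[
q(x)+\ell\le\E_tq+J(t)+\kappa\omega^mN\psi(Z(t))+2E+k+\kappa ,
\]
which implies \eqref{eq:induct}.

\paragraph{Step 4: Parameters.}
Take $\kappa=k+3$ and $m=\lfloor22k/23\rfloor$. Since $\omega^{22}=(15/16)^{11}<1/2$, both $\omega^mN$ and $2^m$ are $O(N^{22/23})$. The encoder spends $O(N'^2)$ operations at an inner node of size $N'$ and $O(N'^3)$ at a leaf. The decoder spends $O(N)$ operations per level. \qed

\section{Explicit Quantization Scheme: Theorem~\ref{thm:explicit}}\label{app:explicit}

Put $\eps=n^{-1/70}$ and $p_0=\eps^2n$. Let $N$ be the power of two in $[n,2n)$, and let $H$ be the orthogonal Walsh--Hadamard matrix of order $N$. Identify the indices with the field $\F_N$. For a seed $\sigma=(a,b)\in\F_N^2$, let $S_\sigma$ be the diagonal matrix with entries $(-1)^{\mathrm{Tr}(ai+bi^3)}$; these are the dual BCH signs of \cite{ABI}. Let $Q_\sigma$ consist of the first $n$ rows of $S_\sigma H$, so that $Q_\sigma Q_\sigma^\top=I_n$.

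An \emph{atom} is a vector $x=Q_\sigma s$ with $s\in\{\pm1\}^N$. It is described by $\sigma$ and a description of $s$ in the code of Lemma~\ref{lem:sign}. Note that $\sqrt N x$ has integer entries.

\paragraph{Decoder.}
The decoder starts from $0$ and reads a list of records. A two-bit tag gives the type of each.
\begin{itemize}
\item An \emph{atom record} holds an atom $x$ and a dyadic number $a$. The decoder adds $a\sqrt Nx$.
\item A \emph{coordinate record} holds an index and a dyadic number. The decoder adds the number to that coordinate.
\item The \emph{end record} stops the decoder.
\end{itemize}
A dyadic number $i2^j$ is stored through the Elias delta codes of the integers $i$ and $j$. This takes $\log(2+|i|)+O(\log n)$ bits when $\log(2+|i|)$ and $|j|$ are $O(n)$. Descriptions are prefix-free, so at most $2^{nR}$ of them have length at most $nR$.

\subsection{Finding One Atom}

\begin{lemma}\label{lem:atom}
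Let $|u|=1$ and $\Pi=I-uu^\top$, and let $A\succeq0$ be nonzero with $\tr A\ge\eps n\|A\|$. In $O(n^3\log n)$ operations one can find an $\ell$-bit atom $x$ and a number $p\in[p_0/3,2p_0]$ such that $\beta=\langle u,x\rangle\in[1,n]$ and
\[
\ell\ln2\le(1+3\eps)p,\qquad (\Pi x)^\top A(\Pi x)\le\frac{\beta^2\tr A}{2p(1-4\eps)} .
\]
\end{lemma}
\begin{proof}
Over a uniform seed, a product of two or four distinct diagonal entries of $S_\sigma$ has mean zero. Indeed, two distinct field elements have nonzero sum. If four distinct elements $i,j,k,l$ sum to zero, their cubes sum to $(i+j)(j+k)(k+i)\ne0$. It follows that $v=Q_\sigma^\top u$ has $\E_\sigma\sum_jv_j^4\le3/N$. Try all $N^2$ seeds, and fix $Q=Q_\sigma$ with $\sum_jv_j^4\le3/N$. Note that $|v|=1$ and $Qv=u$.

Let $h=\sqrt{2p_0}$ and $t_j=\tanh(hv_j)$. The function $f(y)=y\tanh y-\ln\cosh y$ has derivative $y/\cosh^2y$, so $f(y)\le y^2/2$. Hence
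\[
J(t)\ln2=\sum_jf(hv_j)\le p_0 .
\]
Under $\E_t$, the vector $x=Qs$ has covariance at most $I_n$ and mean $hu+r$, where $r=Q(t-hv)$. From $|y-\tanh y|\le\min\{y^2,|y|^3/3\}$ we get
\[
|r|^2\le3h^4/N\le12\eps^4n,\qquad |\langle u,r\rangle|\le h^3/N\le2\eps^2h .
\]
Put $\rho=(\Pi x)^\top A(\Pi x)/\tr A$. Then
\[
\E_t\rho\le1+\frac{\|A\|\,|r|^2}{\tr A}\le1+12\eps^3,\qquad \E_t(\beta/h-1)^2\le h^{-2}+4\eps^4\le5\eps^4 .
\]
The function $q=p_0\big(\rho+\eps^{-2}(\beta/h-1)^2\big)$ is quadratic in $s$. Apply Lemma~\ref{lem:sign} to $q/\ln2$. Its overhead and the $2\log N$ bits of the seed are $o(\eps p_0)$, because $\eps p_0=n^{67/70}$ and $67/70>22/23$. We obtain an atom with
\[
p_0\big(\rho+\eps^{-2}(\beta/h-1)^2\big)+\ell\ln2\le(2+\eps)p_0 .
\]
Hence $\rho\le3$ and $|\beta/h-1|\le2\eps$. In particular $\beta\in[1,n]$.

Set $p=p_0/\max\{\rho,\frac12\}$. Since $2-\rho\le1/\max\{\rho,\frac12\}$, we have $\ell\ln2\le p+\eps p_0\le(1+3\eps)p$. The last claim follows from $\rho\le p_0/p$ and $\beta^2\ge2p_0(1-4\eps)$.
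\end{proof}

\subsection{The Sparse Correction}

\begin{lemma}\label{lem:sparse}
Let $B\succeq I/n$ satisfy $\|B\|\le2^{O(n)}$ and $\tr B(I+B)^{-1}\le d$, where $1\le d\le n$. Let $2^{-O(n)}\le|b|\le2^n$. In $O(n^4)$ operations one can find a vector $y$ with
\[
(y-b)^\top B(y-b)\le2|b|^2
\]
that is described by coordinate records of total length $\frac12\log\det(I+B)+O(d\log^2n)$.
\end{lemma}
\begin{proof}
\emph{Ordering.} Label the coordinates $n,n-1,\dots,1$ as follows. When $j$ of them remain, let $H_j$ be the corresponding principal submatrix of $I+B$. Give the label $j$ to a coordinate that minimizes $1-(H_j^{-1})_{ii}$, and call the minimum $\pi_j$. By eigenvalue interlacing, $\tr(I-H_j^{-1})\le d$. Hence $\pi_j\le d/j$ and
\[
\sum_j\pi_j\le L:=d(1+\ln n).
\]
Define $\mu_j$ by $1+\mu_j=1/(H_j^{-1})_{jj}=\det H_j/\det H_{j-1}$. Then
\[
\mu_j\ge1/n,\qquad \pi_j=\frac{\mu_j}{1+\mu_j},\qquad \prod_j(1+\mu_j)=\det(I+B).
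\]
The decoder does not need this ordering, since each record carries its original index.

\emph{Rounding.} Choose $y_n,\dots,y_1$ in turn. With $y_{j+1},\dots,y_n$ fixed, put
\[
\Psi_j=\min_{y_1,\dots,y_j}\Big\{(y-b)^\top B(y-b)+\sum_{i\le j}y_i^2\Big\}.
\]
Then $\Psi_n\le|b|^2$, and $\Psi_0$ is the final error. By the Schur complement formula, $\Psi_{j-1}$ as a function of $y_j$ equals $\mu_j(y_j-c_j)^2$ plus a constant, for some $c_j$. Since $\Psi_j=\min_{y_j}(\Psi_{j-1}+y_j^2)$,
\[
\Psi_{j-1}-\Psi_j=\mu_j(y_j-c_j)^2-\pi_jc_j^2 .
\]
Let $\eta^2=|b|^2/L$. There are two cases.
\begin{itemize}
\item If $\mu_jc_j^2\le\eta^2$, set $y_j=0$. The increment is $\pi_j\mu_jc_j^2\le\eta^2\pi_j$.
\item Otherwise put $j$ into a set $S$, and round $c_j$ to the nearest multiple of the power of two in $(\eta/\sqrt{1+\mu_j},\,2\eta/\sqrt{1+\mu_j}\,]$. The increment is at most $\eta^2\pi_j-\pi_jc_j^2$.
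\end{itemize}
Summing over $j$ gives
\begin{equation}\label{eq:sparse}
\Psi_0+\sum_{j\in S}\pi_jc_j^2\le2|b|^2=2\eta^2L ,
\end{equation}
which proves the error bound.

\emph{Length.} For $j\in S$ we have $\pi_jc_j^2=(1-\pi_j)\mu_jc_j^2>(1-\pi_j)\eta^2$. So \eqref{eq:sparse} gives $|S|\le3L$. It also gives $c_j^2\le2(n+1)\eta^2L$, because $\pi_j\ge1/(n+1)$. The dyadic number $y_j$ therefore has an integer factor of size at most $1+\sqrt{2(n+1)L(1+\mu_j)}$ and an exponent of size $O(n)$. Its record takes $\frac12\log(1+\mu_j)+O(\log n)$ bits. Sum over $j\in S$.

Each of the $n$ ordering steps and $n$ rounding steps takes $O(n^3)$ operations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

Bisection finds a value of $T$ at which $K(T)/(n\ln2)$ exceeds $R-n^{-1/71}$ by at most $1/n$. Call this rate $R'$. Since $A_T$ decreases with $T$, it suffices to prove \eqref{eq:univ} for $R'$. Normalize $\Sigma$ so that $T(R')=1$.

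\paragraph{Encoder.}
Start from $(e,T)=(w,1)$. In each round compute $g=A_Te$ and take the first action that applies. In the last two, $u=g/|g|$.
\begin{enumerate}
\item If $|g|\le\gamma$, stop.
\item If $T\tr A_T\le\eps n$, apply Lemma~\ref{lem:sparse} with $b=Tg$ and $B=18(T\Sigma+uu^\top)+I/n$. Output the records of $y$ and stop.
\item Otherwise apply Lemma~\ref{lem:atom} to $u$ and $A_T$, which is allowed because $\|A_T\|<1/T$. Choose
\[
\delta\in[1-10\eps,\,1-9\eps]\cdot\frac{2p}{\tr A_T}
\]
so that $a=\delta|g|/(\beta\sqrt N)$ is dyadic with $O(\log n)$ significant bits. Output the record of $y=a\sqrt Nx$, and replace $(e,T)$ by $(e-y,T-\delta)$.
\end{enumerate}

\paragraph{Step 1: Distortion.}
In action 3 we have $\delta/T\le4p_0/(\eps n)=4\eps$. So $A_{T-\delta}\preceq A_T/(1-4\eps)$ by \eqref{eq:basic}. The vector $z=y-\delta g=(\delta|g|/\beta)\Pi x$ is orthogonal to $g$, and Lemma~\ref{lem:atom} gives
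\[
z^\top A_{T-\delta}z\le\frac{\delta^2|g|^2\tr A_T}{2p(1-4\eps)^2}\le\frac{1-9\eps}{(1-4\eps)^2}\,\delta|g|^2\le\delta|g|^2 .
\]
By Lemma~\ref{lem:refine}, $e^\top A_Te$ does not increase. So in every round
\begin{equation}\label{eq:inv}
e^\top A_Te\le w^\top A_1w .
\end{equation}
If the encoder stops by action 1, then \eqref{eq:stop} and \eqref{eq:inv} give \eqref{eq:univ}.

If it stops by action 2, then $z=y-b$ satisfies $Tz^\top\Sigma z+\langle u,z\rangle^2\le|b|^2/9$. Lemma~\ref{lem:refine} with $\delta=T$ gives
\[
T\big(d_\Sigma(e,y)-e^\top A_Te\big)=Tz^\top\Sigma z-2\langle b,z\rangle-|b|^2\le\big(\tfrac19+\tfrac23-1\big)|b|^2<0,
\]
and \eqref{eq:univ} again follows from \eqref{eq:inv}. The hypotheses of Lemma~\ref{lem:sparse} are checked in the next two steps.

\paragraph{Step 2: Number of rounds and size of the numbers.}
Since $K$ is concave, action 3 has
\begin{equation}\label{eq:drop}
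K(T)-K(T-\delta)\ge\tfrac\delta2\tr A_T\ge(1-10\eps)p .
\]
As $p\ge p_0/3$ and $K(1)=O(n)$, there are $O(\eps^{-2})$ rounds. In particular $T\ge2^{-n}$ throughout. By \eqref{eq:inv}, $T^2|g|^2\le Te^\top A_Te\le|w|^2$. So $2^{-n}\gamma\le T|g|\le2^n$ in actions 2 and 3. This is the bound on $|b|$ needed in Lemma~\ref{lem:sparse}. Since $1/n\le\delta/T\le1$, it also shows that $|\log a|=O(n)$, so $a$ takes $O(\log n)$ bits.

\paragraph{Step 3: Rate.}
By Lemma~\ref{lem:atom} and \eqref{eq:drop}, each atom record costs at most
\[
(1+3\eps)p+O(\log n)\le(1+O(\eps))\big(K(T)-K(T-\delta)\big)\quad\text{nats}.
\]
Now consider action 2. The functions $X\mapsto\ln\det(I+X)$ and $X\mapsto\tr X(I+X)^{-1}$ have gradients at most $I$ on $\{X\succeq0\}$. Adding $18uu^\top+I/n$, which has trace $19$, raises each by at most $19$. Also $\ln(1+18x)\le\ln(1+x)+17x/(1+x)$ for $x\ge0$. Using $T\tr A_T\le\eps n$, we get
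\[
\tr B(I+B)^{-1}\le18\eps n+19,\qquad \tfrac12\ln\det(I+B)\le K(T)+O(\eps n).
\]
So Lemma~\ref{lem:sparse} applies, and its records cost at most $K(T)+O(\eps n\log^2n)$ nats.

The costs telescope to at most $K(1)+O(\eps n\log^2n)$ nats. In bits this is $nR'+O(n^{69/70}\log^2n)\le nR$.

\paragraph{Step 4: Running time.}
The encoder runs $O(n^{1/35})$ rounds of cost $O(n^3\log n)$, and at most one sparse correction of cost $O(n^4)$. For each atom, the decoder runs the sign decoder and one fast Hadamard transform, and evaluates $S_\sigma$. This takes $n\log^{O(1)}n$ operations per atom, and $O(n^{1.03})$ in total. \qed

\section{The Exact Price: Theorem~\ref{thm:price} and Corollary~\ref{cor:cover}}\label{app:price}

\subsection{Proof of Theorem~\ref{thm:price}}

\paragraph{Step 1: A dual formula.}
For a nonzero $x\in[0,\infty)^n$ define
\[
R(x)=\frac1{2n}\sum_i\log(1+x_i),\qquad G(x)=R(x)-\Rwf\Big(\diag(x),\ \frac1n\sum_i\frac{x_i}{1+x_i}\Big).
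\]
The substitution $x_i=T(R)\lambda_i$ shows that $\Delta(R)$ is the supremum of $G(x)$ over all $x$, of any dimension, with $R(x)=R$.

Waterfilling minimizes $\frac1n\sum_i\ln(1/D_i)$ over $D_i\in(0,1]$ subject to $\frac1n\sum_ix_iD_i\le D$. For $0<D<\frac1n\sum_ix_i$, Lagrange duality gives
\[
2\ln2\cdot\Rwf(\diag(x),D)=\max_{\beta>0}\Big\{\frac1n\sum_i\big(\ln\max\{1,\beta x_i\}+\min\{1,\beta x_i\}\big)-\beta D\Big\}.
\]
The maximum is attained when $1/\beta$ is the water level. Consequently
\begin{equation}\label{eq:dual}
G(x)=\min_{\beta>0}\frac1{2n\ln2}\sum_i\varphi_\beta(x_i),\qquad
\varphi_\beta(x)=\begin{cases}\ln(1+x)-\dfrac{\beta x^2}{1+x},&\beta x\le1,\\[8pt]\dfrac{\beta x}{1+x}-1-\ln\dfrac{\beta x}{1+x},&\beta x\ge1.\end{cases}
\end{equation}
We have $\varphi_\beta\ge0$, by $\ln(1+x)\ge x/(1+x)$ and $\ln y\le y-1$.

\paragraph{Step 2: The limit of $P_n(R)$.}
Let $x$ have dimension $m$ and $R(x)=R$, and let $R_1\ge R$ and $n>m$. Form $x'\in[0,\infty)^n$ from $\lfloor(n-1)/m\rfloor$ copies of $x$, some zeros, and one last entry chosen so that $R(x')=R_1$. Since $\varphi_\beta\ge0$, \eqref{eq:dual} gives
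\[
G(x')\ge(1-m/n)G(x).
\]
Letting $n\to\infty$ shows that $\Delta$ is nondecreasing.

Next take $R_1=R+c(\log n+1)/n$, and apply Theorem~\ref{thm:conv} with $\Lambda=\diag(x')$ and $s=1$. Since $\Rwf$ is nonincreasing in $D$, we get $P_n(R)\ge G(x')-(R_1-R)$. Hence $\liminf_nP_n(R)\ge\Delta(R)$.

In the other direction, the codebooks of Theorems~\ref{thm:exist} and~\ref{thm:explicit} satisfy $D(\CC,\Sigma)\le\Drc(\Sigma,R-\delta_n)$ with $\delta_n\to0$, by \eqref{eq:avg}. So for all $\Sigma$,
\[
R-\Rwf(\Sigma,D(\CC,\Sigma))\le\delta_n+\Delta(R-\delta_n)\le\delta_n+\Delta(R).
\]

\paragraph{Step 3: $\Delta(R)\le\Delta^\star$.}
The left side of \eqref{eq:alpha} increases from $0$, and the right side decreases to $0$, so the root is unique. Evaluating both sides places it in $(0.3473,0.3474)$, which gives $0.10830<\Delta^\star<0.10834$.

Take $\beta=\frac{1+\alpha}{\alpha(2+\alpha)}$, so that $\alpha<1/\beta<1$. On $[0,1/\beta]$,
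\[
\varphi_\beta'(x)=\frac{1+x-\beta x(2+x)}{(1+x)^2}.
\]
So the maximum on this interval is $\varphi_\beta(\alpha)=2\ln2\cdot\Delta^\star$. On $[1/\beta,\infty)$, the function $\varphi_\beta$ is convex in the variable $x/(1+x)$. It is therefore bounded by the larger of $\varphi_\beta(1/\beta)$ and $\varphi_\beta(\infty)=\beta-1-\ln\beta$. By \eqref{eq:alpha},
\[
\varphi_\beta(\infty)-\varphi_\beta(\alpha)=\frac{1-\alpha}{\alpha(2+\alpha)}-\ln\frac{(1+\alpha)^2}{\alpha(2+\alpha)}=0 .
\]
Thus \eqref{eq:dual} gives $G(x)\le\Delta^\star$ for every $x$.

\paragraph{Step 4: Sharpness.}
Keep this $\beta$. Let a fraction $\theta$ of the entries of $x$ equal $\alpha$, and let the rest equal a large number $L$. The water level is $1/\beta$ exactly when
\[
\theta\,\frac{\alpha^2}{1+\alpha}=(1-\theta)\Big(\frac L{1+L}-\frac1\beta\Big).
\]
For large $L$, the solution $\theta$ lies in $(0,1)$ and is continuous and strictly increasing in $L$. So it is rational along a sequence $L\to\infty$. Along this sequence,
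\[
G(x)=\frac{\theta\varphi_\beta(\alpha)+(1-\theta)\varphi_\beta(L)}{2\ln2}\longrightarrow\Delta^\star .
\]
Hence $\sup_R\Delta(R)=\Delta^\star$. \qed

\subsection{Proof of Corollary~\ref{cor:cover}}

\paragraph{Upper bound.}
The bound $R$ is trivial. For the bound $1/2$, take the codebook of Theorem~\ref{thm:exist}, with $R'=R-6(\log n)/n$ and $T=T(R')$. By \eqref{eq:univ} and $\|A_T\|<1/T$, the value $r=r(\CC,\Sigma)$ is at most $(1+n2^{-n})/T$. Hence
\[
1+T\lambda_i\le(2+n2^{-n})\max\{1,\lambda_i/r\}.
\]
Project the sphere onto the span of the eigenvectors with $i\le n-1$ and $\lambda_i>r$. The image is a unit ball, so comparing volumes gives
\[
\log M(\Sigma,r)\ge\frac12\sum_{i\le n-1}\log\max\{1,\lambda_i/r\}\ge(n-1)\Big(R'-\frac12\log(2+n2^{-n})\Big).
\]
The right side is $n(R-\frac12-o(1))$.

\paragraph{Lower bound.}
Fix $T\in(0,1)$ with $\frac12\log(1+T)<R$. Let $\Lambda=\diag(L,1,\dots,1)$, where
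\[
(1+TL)(1+T)^{n-3}=36n\,4^{nR}.
\]
Then $L\to\infty$. For any $\CC$ with $|\CC|\le2^{nR}$, apply Lemma~\ref{lem:conv} to $v=(1,0,\dots,0)$. The probability there is at most $1/2$. So some $\Sigma=U\Lambda U^\top$ has $r(\CC,\Sigma)\ge L/(1+TL)$. This exceeds $1+\eta$ for some $\eta=\eta(T)>0$ and all large $n$.

A grid of $O(\sqrt{L/\eta})$ points along the top eigenvector of $\Sigma$ already covers the sphere with distortion $1+\eta$. Hence
\[
R-\frac1n\log M(\Sigma,r(\CC,\Sigma))\ge R-\frac{\log L}{2n}-o(1)=\frac12\log(1+T)-o(1).
\]
The supremum of $\frac12\log(1+T)$ over the admissible $T$ is $\min\{R,\frac12\}$. \qed

\end{document}
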